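\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Kp}{\mathcal{K}(\Lambda\text{-}\mathbf{proj})}
\newcommand{\KP}{\mathcal{K}(\Lambda\text{-}\mathbf{Proj})}

\title{Strings and bands for homotopy categories of nodal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nodal rings which need not be complete, noetherian, or algebras over a ground ring. Their residue division rings are arbitrary. With a slight variant, they include skew-gentle algebras, complete nodal orders over any field, and the complete gentle algebras of Bennett-Tennenhaus. Every unbounded complex of finitely generated projective modules is shown to be homotopy equivalent to a direct sum of \emph{string} and \emph{band} complexes. The summands have local endomorphism rings, their isoclasses are determined, and the decomposition is unique. For B\"ackstr\"om orders, failure of the nodal condition is shown to give a wild problem. The proof refines flags of subspaces repeatedly and passes to the limit.
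\end{abstract}

\maketitle

\section{Introduction.}

A nodal order, in the sense of Drozd \cite{Dro90}, is a subring $\Lambda$ of a hereditary order $H$ with the same radical $J$, such that the extension $\Lambda/J\subseteq H/J$ is at most quadratic. The basic example is $k[[x,y]]/(xy)$. If $H$ is instead Morita equivalent to a product of triangular matrix algebras, the same construction gives the gentle algebras of Assem and Skowro\'nski \cite{AS} and the skew-gentle algebras; see \cite[\S2]{BD17}.

Complexes over such rings have been classified in several cases. Bekkert and Merklen \cite{BM} treated bounded derived categories of gentle algebras, and with Marcos \cite{BMM} those of skew-gentle algebras. Working over an algebraically closed field, Burban and Drozd treated right bounded complexes over nodal orders \cite{BD04} and unbounded complexes over finite-dimensional gentle algebras \cite{BD17}. Bennett-Tennenhaus \cite[Theorems 1.1--1.3]{BT} classified unbounded complexes over \emph{complete gentle algebras}. These are defined over a complete noetherian local ring and may have mixed characteristic, but they have no skew vertices and their residue rings are all equal to one field.

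The non-split case has also received attention. Burban and Drozd have classified real nodal orders \cite{BD24} and studied modules over the real Gelfand order \cite{BD26}. Bennett-Tennenhaus and Crawley-Boevey \cite{BCB} classified finite-dimensional modules over semilinear clannish algebras, and Banaian, Bennett-Tennenhaus, Jacobsen and Wright \cite{BBJW} related semilinear gentle algebras to nodal rings. Drozd \cite{Dro23} described derived categories of B\"ackstr\"om rings by a bimodule problem.

Here we treat all \emph{quasi-nodal} rings, defined in \S\ref{rings}. The class contains skew-gentle algebras, complete nodal orders with arbitrary residue division rings, and the algebras of \cite{BT} with the completeness hypothesis removed. For a prime $p\equiv3\pmod 4$ it contains
\begin{equation}\label{ex}
\mathbb{Z}_{(p)}+p\,\mathbb{Z}_{(p)}[\sqrt{-1}],
\end{equation}
which is neither complete nor split. It also contains $K+xL[[x]]$ for any quadratic field extension $L/K$, separable or not, and the fibre product of any two valuation domains over a common residue field.

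Write $\KP$ for the homotopy category of unbounded complexes of projective modules, and $\Kp$ for the subcategory given by complexes with finitely generated terms. In \S\ref{words} we define a set $\mathcal W$ of representatives of \emph{words}. Their letters carry degrees, so shifts need no separate notation. Each $w\in\mathcal W$ is a \emph{string} or a \emph{band}, and has a division ring $D_w$ and a ring $R_w\supseteq D_w$. For a string, $R_w$ is semisimple. For a band, it is a skew Laurent polynomial ring or a free product of two quadratic extensions of $D_w$. Each $R_w$-module $V$ gives a complex $P(w,V)$, called a \emph{string} or \emph{band complex} when $V$ is indecomposable. It has finitely generated terms when $V$ is finite-dimensional over $D_w$ and $w$ is \emph{controlled}, meaning that $w$ is a band or has finitely many letters in each degree.

\begin{theorem}\label{A}
Let $\Lambda$ be a quasi-nodal ring.
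\begin{enumerate}
\item Any object of $\Kp$ is isomorphic to a direct sum of string and band complexes $P(w,V)$ with $w$ controlled and $V$ finite-dimensional. Each such $P(w,V)$ has a local endomorphism ring.
\item For every $w\in\mathcal W$ and every indecomposable $R_w$-module $V$, of any dimension, $P(w,V)$ is indecomposable in $\KP$.
\end{enumerate}
\end{theorem}

Let $\mathcal L$ be the category of families $(V_w)_{w\in\mathcal W}$ of finite-dimensional $R_w$-modules, such that $V_w=0$ unless $w$ is controlled, and such that each degree is met by only finitely many $w$ with $V_w\neq0$.

\begin{theorem}\label{B}
Let $\Lambda$ be a quasi-nodal ring. There is an additive functor $\Kp\to\mathcal L$ which is full, dense and reflects isomorphisms, and which sends $P(w,V)$ to $V$ placed at $w$. Hence, for controlled $w,w'\in\mathcal W$ and non-zero finite-dimensional $V,V'$, we have $P(w,V)\simeq P(w',V')$ if and only if $w=w'$ and $V\simeq V'$.
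\end{theorem}

\begin{theorem}\label{C}
Let $\Lambda$ be a quasi-nodal ring. Any two decompositions of an object of $\Kp$ into indecomposables have the same summands, up to isomorphism and with the same multiplicities.
\end{theorem}

The last result says that, for orders, the nodal condition cannot be relaxed. Over an algebraically closed field this goes back to Drozd \cite{Dro90}.

\begin{theorem}\label{D}
Let $\Lambda\subseteq H$ be a B\"ackstr\"om pair which is not nodal. Suppose that $\Lambda/J\subseteq H/J$ are finite-dimensional algebras over a field $k$, and that no non-zero projective $H$-module has finite length. Then there is a wild hereditary $k$-algebra $\Gamma$, and an additive functor from finite-dimensional $\Gamma$-modules (with finitely many indecomposables removed) to two-term minimal complexes of finitely generated projective $\Lambda$-modules modulo radical maps, which preserves indecomposability and non-isomorphism.
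\end{theorem}

Theorems \ref{A}, \ref{B} and \ref{C} extend the classification of \cite{BT}; see Proposition \ref{gentle} and Remark \ref{compare}. Compared with \cite{BD04,BD17} they allow arbitrary residue division rings, and they require neither completeness nor chain conditions. We know of no earlier classification of complexes over general non-split nodal orders. We do not classify arbitrary objects of $\KP$, and we take the finite-dimensional $R_w$-modules as parameters.

Several ideas are borrowed. The passage from complexes to flags is the method of triples of Burban and Drozd \cite{BD04,BD17}. The resulting matrix problem is a version of those solved by Nazarova and Roiter \cite{NR}, Bondarenko \cite{Bon}, Crawley-Boevey \cite{CB} and Deng \cite{Deng}. Quadratic extensions were brought into such problems by Iyama \cite{Iya}, and we claim no priority for the matrix problem with finite support. Replacing a problem by another of the same kind follows \cite{NR,Bon,Deng}. The limiting subquotients play the role of the refined functors of Gelfand and Ponomarev \cite{GP} and Ringel \cite{Rin}. The orientation of special letters and the four kinds of ring $R_w$ follow \cite{CB,BCB}. The main new step is the lifting argument in \S\ref{lifting}, which replaces the linear compactness used in \cite{BT}.

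In \S\ref{rings} we introduce the rings, and in \S\ref{words} the words and complexes. In \S\ref{flags} complexes are translated into flags. In \S\ref{quad} we analyse one flag in a module over one quadratic extension. In \S\ref{refine} this analysis is iterated to define a functor, which is shown to be full in \S\ref{lifting}. The theorems above are deduced in \S\ref{proofs}.

\section{Some generalisations of nodal orders.}\label{rings}

\begin{notation}
Modules are left modules unless stated otherwise. Let $H$ be a semiperfect ring with radical $J$, and let $T=H/J$. Fix orthogonal primitive idempotents $e_i$ ($i\in I$), one from each isomorphism class. Put $e=\sum e_i$, $D_i=e_iTe_i$ and $D=eTe=\prod D_i$.
\end{notation}

\begin{definition}
We call $H$ \emph{valued} if, for all $i,j\in I$ and $0\neq x\in e_jHe_i$:
\begin{enumerate}
\item[(V1)] the modules $He_i$ and $e_iH$ are uniserial;
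\item[(V2)] multiplication by $x$ gives bijections $He_j\to Hx$ and $e_iH\to xH$;
\item[(V3)] $(e_jHe_j)x=x(e_iHe_i)$.
\end{enumerate}
\end{definition}

Examples are valuation domains, triangular matrix rings over division rings, and hereditary orders over complete discrete valuation rings \cite[Theorem 39.14]{Rei}. The class is closed under finite products and Morita equivalence. If $\bigcap J^n=0$ then (V3) follows from (V1). Indeed $Hx=J^le_i$ and $xH=e_jJ^l$ for the largest $l$ with $x\in J^l$, so both sides of (V3) equal $e_jJ^le_i$.

\begin{definition}\label{nodal}
A \emph{B\"ackstr\"om pair} is a valued ring $H$ with a subring $\Lambda\supseteq J$ such that $S=\Lambda/J$ is semisimple artinian. The pair, and the ring $\Lambda$, are \emph{nodal} if $T\otimes_SV$ has length at most $2$ over $T$ for each simple left $T$-module $V$, and the same holds for right modules.
\end{definition}

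We use Milnor's patching theorem \cite[Theorems 2.1 and 2.3]{Mil} for $\Lambda=H\times_TS$, in the following form.

\begin{lemma}\label{milnor}
Let $Q$ be a projective $H$-module and $U$ an $S$-submodule of $Q/JQ$ with $T\otimes_SU\to Q/JQ$ bijective. The preimage $P\subseteq Q$ of $U$ is a projective $\Lambda$-module, finitely generated if $Q$ is, with $H\otimes_\Lambda P=Q$ and $P/JP=U$.
\end{lemma}

Conversely, any projective $\Lambda$-module $P$ is the preimage of $P/JP$ in $HP=H\otimes_\Lambda P$, and $JP=J(HP)$; this is clear for free modules and passes to summands. The radical of $\Lambda$ is $J$. By Lemma \ref{milnor} simple $\Lambda$-modules have projective covers, so $\Lambda$ is semiperfect.

\begin{lemma}\label{E}
Let $\Lambda$ be nodal, and let $E\supseteq D$ be the endomorphism ring of the right $S$-module $eT$. Then $E$ is semisimple, and $U\mapsto eT\otimes_SU$ is an equivalence from $S$-modules to $E$-modules. The extension $D\subseteq E$ is a product of extensions of the following kinds:
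\begin{enumerate}
\item $D_i=D_i$;
\item the diagonal subring $D_i\times D_j$ of a ring isomorphic to $\mathbb M_2(D_i)$;
\item $D_i\subset E_i$, where $E_i$ is semisimple and has dimension $2$ over $D_i$ on each side.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $-\otimes_ST$ is exact and faithful, so $eT$ has finite length over $S$. It is a generator, since $S\subseteq T$ and $T$ is a summand of a power of $eT$. This proves the first two claims.

Let $N$ be the kernel of the multiplication $eT\otimes_STe\to D$. The nodal condition says that each left $D$-module $Ne_i$ and each right $D$-module $e_iN$ has length at most $1$. So every non-zero $e_iNe_j$ is one-dimensional on both sides, and each of $i,j$ determines the other. By adjunction $E=\Hom_D(eT\otimes_STe,D)$, the maps being right linear. Hence $E/D\simeq\Hom_D(N,D)$ has the same properties as $N$. As $E$ is semisimple, $e_iEe_j\neq0$ if and only if $e_jEe_i\neq0$. If this happens with $i\neq j$, then $e_iEe_i=D_i$ and $e_jEe_j=D_j$, so $e_iT$ and $e_jT$ are isomorphic simple $S$-modules. This gives (ii), and the remaining indices give (i) or (iii).
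\end{proof}

\begin{remark}\label{usual}
Suppose $S\subseteq T$ are algebras of finite length over a commutative ring. Then either half of the nodal condition implies the other. For instance, assume each $Ne_i$ has length at most $1$. As above, $e_jNe_i\neq0$ if and only if $e_iNe_j\neq0$. In that case the ground ring lengths of $D_i$ and $D_j$ bound each other, so $e_jNe_i$ is one-dimensional on both sides.

The usual definition \cite{BD24} asks that $T\otimes_SU$ have $S$-length at most $2$ for each simple $S$-module $U$. This implies ours. A simple $T$-module $V$ is a quotient of $T\otimes_SU$ for each simple $U\subseteq V$. So either $V=U$, or $V=U\oplus U'$ with $T\otimes_SU\simeq V\simeq T\otimes_SU'$. In both cases $T\otimes_SV$ has length at most $2$.
\end{remark}

The ring $\mathbb Z/p^2$ is a complete gentle algebra in the sense of \cite{BT}. It is not nodal, since (V2) forbids a non-zero central element of square zero. We therefore enlarge the class slightly.

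\begin{definition}\label{quasi}
Let $\Lambda$ be semiperfect with radical $J$, and let $Z=\{x\in J\mid xJ=0=Jx\}$. We call $\Lambda$ \emph{quasi-nodal} if there is a nodal ring $\Lambda'$ whose radical is identified with $J$ as a ring without identity, and a ring isomorphism $\Lambda/Z\to\Lambda'/Z$ which is the identity on $J/Z$ and respects the left and right actions on $J$.
\end{definition}

A complex $P$ of projectives is \emph{minimal} if $d(P)\subseteq JP$. A chain map $P\to P'$ is \emph{radical} if its image lies in $JP'$. Null-homotopic maps between minimal complexes are radical.

\begin{lemma}\label{transfer}
Minimal complexes over $\Lambda$ and over $\Lambda'$ are given by the same matrices. Corresponding complexes have the same radical chain maps and the same null-homotopic maps. Their groups of chain maps modulo radical ones are isomorphic, compatibly with composition.
\end{lemma}

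\begin{proof}
Write $1=\sum f_v$ with $f_v\in\Lambda$ orthogonal and primitive. Since $Z^2=0$, their images in $\Lambda'/Z$ lift to such a decomposition $1=\sum f'_v$ in $\Lambda'$. Projective modules are direct sums of the $\Lambda f_v$, respectively the $\Lambda'f'_v$ \cite[Theorem 27.11]{AF}. Differentials and radical maps are thus matrices with entries in $f_uJf_v=f'_uJf'_v$. For a graded map $h$, the composites $dh$ and $hd$ depend only on $h$ modulo $Z$. All the claims follow.
\end{proof}

We recall the \emph{quasi-bounded gentle algebras} of \cite[\S2]{BT}. Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring and $\Delta$ a finite quiver with gentle relations. The algebra $\Lambda$ is a quotient of $R\Delta$ in which a path vanishes exactly when it contains a relation. Its radical $J$ is generated by the arrows, and $J^n\subseteq\mathfrak m\Lambda\subseteq J$ for some $n$. For each arrow $a$ the $R$-modules $\Lambda a$ and $a\Lambda$ are finitely generated, and $\Lambda a\cap\Lambda b=0=a\Lambda\cap b\Lambda$ for arrows $a\neq b$. A \emph{complete} gentle algebra is one for which $R$ is complete.

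\begin{proposition}\label{gentle}
Every quasi-bounded gentle algebra is quasi-nodal.
\end{proposition}

\begin{proof}
Write $f_v$ for the trivial paths. Then $\Lambda/J=\prod kf_v$, so $\Lambda$ is semiperfect, and $\bigcap J^n=0$ by Krull's intersection theorem. Give each vertex two \emph{slots}. By the gentle conditions we can assign to each arrow a slot at its head and a slot at its tail, each assignment being injective, so that $ba\neq0$ exactly when the tail slot of $b$ is the head slot of $a$. Let $J_{ij}$ be the $R$-span of the non-trivial paths with head slot $i$ and tail slot $j$. Since $J=\bigoplus a\Lambda=\bigoplus\Lambda a$, we have $J=\bigoplus J_{ij}$. Also $J_{ij}J_{jl}\subseteq J_{il}$, and all other products vanish.

For $r\in\mathfrak m$ write $rf_v=\sum r_{ij}$ with $r_{ij}\in J_{ij}$, where $i,j$ are the slots at $v$. Compare components in $(rf_v)x$ and $x(rf_v)$ for $x\in J_{lm}$. This shows that $r_{ij}\in Z$ for $i\neq j$, and that $r_{ii}$ acts on each side of $J$ as $r$ times the projection belonging to $i$. Form the algebra $J\oplus\bigoplus_iRe_i$, in which the $e_i$ are orthogonal idempotents acting by these projections. The elements $re_i-r_{ii}$ ($r\in\mathfrak m$) annihilate $J$, and span an ideal meeting $J$ in zero. Let $H$ be the quotient. It is semiperfect with radical $J$, and $H/J=\prod ke_i$.

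There is at most one non-zero path $q_l$ of length $l$ with tail slot $j$, and $J^le_j=Hq_l$, where $q_0=e_j$ and $q_l=0$ if there is no such path. These modules are local or zero, and have zero intersection. So they are the only non-zero submodules of $He_j$. It follows that any non-zero $x\in e_jHe_i$ is $uq$, with $u$ a unit of $e_jHe_j$ and $q$ a path or $e_i$. If $He_j\to Hq$ had a kernel, it would contain some $q_l\neq0$; but $q_lq\neq0$. With the symmetric argument this gives (V1) and (V2), and so $H$ is valued.

Let $\Lambda'\subseteq H$ be spanned by $J$ and the elements $e_i+e_j$, where $i\neq j$ are the slots at a vertex. It is nodal. Both $\Lambda$ and $\Lambda'$ are quotients of $J\oplus\bigoplus Rf_v$. The kernels are spanned by the elements $rf_v-\sum_{i,j}r_{ij}$ and $rf_v-\sum_ir_{ii}$ respectively, and these agree modulo $Z$.
\end{proof}

\section{Words, strings and bands.}\label{words}

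\begin{definition}
A \emph{pairing} on a set $X$ consists of division rings $D_x$, an involution $x\mapsto x^*$, and the following data.
\begin{enumerate}
\item For $x\neq x^*$, mutually inverse isomorphisms $\varphi_x:D_x\to D_{x^*}$.
\item For $x=x^*$, a semisimple ring $E_x\supset D_x$ of dimension $2$ on each side, and an element $t\in E_x\setminus D_x$. The condition $t\lambda-\varphi_x(\lambda)t\in D_x$ then defines an automorphism $\varphi_x$ of $D_x$.
\end{enumerate}
An \emph{$X$-module} is a family of $D_x$-spaces $M_x$, with mutually inverse $\varphi_x$-semilinear maps $t_x:M_x\to M_{x^*}$ for $x\neq x^*$, and with an $E_x$-module structure on $M_x$, extending that over $D_x$, for $x=x^*$.
\end{definition}

\begin{definition}
A \emph{bunch} $(X,A,s)$ consists of a set $X$ of \emph{nodes} and a set $A$ of \emph{letters}, each with a pairing, and a map $s:A\to X$ with $D_a=D_{s(a)}$ whose fibres are totally ordered.

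A \emph{flag} in $M_x$ is a family of subspaces $M_{\leq a}$, for $s(a)=x$, of the form $\bigoplus_{b\leq a}C_b$ for some decomposition $M_x=\bigoplus C_b$. Put $M_{<a}=\sum_{b<a}M_{\leq b}$ and $M_a=\gr_aM=M_{\leq a}/M_{<a}$.

A \emph{representation} is an $X$-module $M$, with a flag in each $M_x$ and an $A$-module structure on $(M_a)$. Morphisms are $X$-module maps which preserve the flags and induce $A$-module maps. We call $M$ \emph{finite} if every $M_x$ is finite-dimensional.
\end{definition}

\begin{definition}\label{worddef}
A \emph{path} is a sequence of letters with $s(a_{j+1})=s(a_j^*)^*$ for all $j$. It is reversed by reversing the order and applying $*$ to each letter. A \emph{word} is a path $w=(a_j)_{j\in\mathbb Z}$. Put $w_0=s(a_0)$, $w_1=a_0$ and $D_w=D_{w_0}$. The set $\Omega$ of words has two involutions
\[
\rho_0w=(a^*_{-1-j})_j,\qquad \rho_1w=(a^*_{-j})_j,
\]
and $(\rho_\epsilon w)_\epsilon=w_\epsilon^*$ for $\epsilon=0,1$. Words with the same $w_0$ are ordered lexicographically by the sequence
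\begin{equation}\label{seq}
a_0,\ a_{-1}^*,\ a_1,\ a_{-2}^*,\ a_2,\ \dots
\end{equation}

Each $\rho_\epsilon$ is part of a pairing on $\Omega$, as follows. Let $x=w_\epsilon$. If $\rho_\epsilon w=w$, put $E_w=E_x$. Otherwise put $\varphi_w=\varphi_x$, except that $\varphi_w=\varphi_x^{-1}$ when $x=x^*$ and $w>\rho_\epsilon w$.

A \emph{local system} is a family $V=(V_w)_{w\in\Omega}$ which is a module for both pairings. It is \emph{locally finite} if $\bigoplus_{w_0=x}V_w$ is finite-dimensional for each node $x$.
\end{definition}

\begin{definition}\label{G}
Let $V$ be a local system. Suppose $x=w_\epsilon=w_\epsilon^*$ and $w<\rho_\epsilon w$. Choose a basis of $V_w$, and identify $V_w\oplus V_{\rho_\epsilon w}$ with $E_x\otimes_{D_x}V_w$ by sending each basis vector $v$ to $1\otimes v$ and $t_wv$ to $t\otimes v$. Then $t$ induces the given map $t_w:V_w\to V_{\rho_\epsilon w}$ modulo $V_w$.

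With these choices, the spaces $G(V)_x=\bigoplus_{w_0=x}V_w$ form an $X$-module and the spaces $G(V)_a=\bigoplus_{w_1=a}V_w$ form an $A$-module. The decompositions $G(V)_x=\bigoplus_{s(a)=x}G(V)_a$ define flags. This gives a representation $G(V)$.
\end{definition}

\begin{assumption}
In the rest of \S\ref{words} and in \S\ref{flags}, $\Lambda\subseteq H$ is a nodal pair.
\end{assumption}

\begin{definition}\label{bunch}
Let $\mathbf P$ be a set of representatives of the non-zero elements of the sets $e_jJe_i$, up to left multiplication by units of $e_jHe_j$. For $p\in\mathbf P\cap e_jJe_i$ the rule $\lambda p=p\varphi_p(\lambda)$ defines an isomorphism $e_jHe_j\to e_iHe_i$, and so an isomorphism $\varphi_p:D_j\to D_i$. By (V2) and (V3), each of $Hp$ and $pH$ determines $p$.

The \emph{bunch of $\Lambda$} has nodes $(i,n)\in I\times\mathbb Z$, with division rings $D_i$. We call $n$ the \emph{degree}. In cases (ii) and (iii) of Lemma \ref{E} put $(i,n)^*=(j,n)$ and $(i,n)^*=(i,n)$ respectively, with the data given by $E$. The letters over $(i,n)$ are
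\[
p_n^-\quad(p\in\mathbf P\cap Je_i),\qquad 0_{i,n},\qquad p_n^+\quad(p\in\mathbf P\cap e_iJ).
\]
Omitting subscripts, they are ordered by $p^-<0<q^+$ and
\[
p^-<q^-\iff Hq\subsetneq Hp,\qquad p^+<q^+\iff pH\subsetneq qH.
\]
Put $(p_n^+)^*=p_{n+1}^-$, with the isomorphism $\varphi_p$.

The letters $0_{i,n}$, and the nodes from case (i) of Lemma \ref{E}, have no partner so far. To each such $z$ attach a \emph{tail} of new nodes $y_1,y_2,\dots$, each with a single letter $b_1,b_2,\dots$. All have the division ring $D_z$, and are paired by identity maps. If $z$ is a node, the pairs are $\{z,y_1\},\{b_1,b_2\},\{y_2,y_3\},\dots$. If $z$ is a letter, they are $\{z,b_1\},\{y_1,y_2\},\{b_2,b_3\},\dots$.
\end{definition}

Along a tail a representation only repeats $M_z$. So a representation amounts to a graded $E$-module, with flags and with semilinear bijections $M_{p_n^+}\to M_{p_{n+1}^-}$. Tails allow finite and one-sided words to be treated as two-sided ones.

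\begin{definition}\label{Rw}
Regard an orbit of $\langle\rho_0,\rho_1\rangle$ on $\Omega$ as a graph, joining $w$ to $\rho_0w$ and $\rho_1w$. No word is fixed by $\rho_1$, since no letter is fixed by $*$. We choose a representative $w$ of each orbit and define a ring $R_w$, in four cases.
\begin{enumerate}
\item The orbit is a line (an \emph{asymmetric string}). Let $R_w=D_w$.
\item It is a ray (a \emph{symmetric string}). Take $w=\rho_0w$ and $R_w=E_w$.
\item It is a cycle (an \emph{asymmetric band}). Let $R_w=D_w[z,z^{-1};\varphi]$, where $\varphi$ is the composite of the isomorphisms around the cycle.
\item It is a segment with ends $w,w'$ fixed by $\rho_0$ (a \emph{symmetric band}). Let $R_w$ be the free product $E_w*_{D_w}E_{w'}$, where $D_{w'}$ is identified with $D_w$ along the segment.
\end{enumerate}
Let $\mathcal W$ be the set of representatives.
\end{definition}

Transport along the edges shows that evaluation at $w$ is an equivalence from local systems supported on the orbit to $R_w$-modules. We use it as an identification. The locally finite local systems then form the category $\mathcal L$ of \S1. Note that local finiteness at the nodes of a tail follows from local finiteness where the tail is attached.

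\begin{definition}\label{complex}
Let $M$ be a representation. Choose bases of the $M_{(i,n)}$ adapted to the flags, so that the induced bases of $M_{p_n^+}$ and $M_{p_{n+1}^-}$ correspond under $t_{p_n^+}$. Let $Q^n$ have a summand $He_i$ for each basis vector of each $M_{(i,n)}$. Define $d$ to send the summand of a vector with letter $p_n^+$ to that of its partner, by right multiplication by $p$, and to vanish on the other summands.

Now $e(Q^n/JQ^n)=\bigoplus_iM_{(i,n)}$ is an $E$-module. By Lemma \ref{E} this determines an $S$-submodule $U^n$ with $Q^n/JQ^n=T\otimes_SU^n$. Let $P^n\subseteq Q^n$ be its preimage. By Lemma \ref{milnor}, $P$ is a minimal complex of projective $\Lambda$-modules with $HP=Q$.

For an $R_w$-module $V$, let $P(w,V)$ be the complex obtained from $M=G(V)$. Over a quasi-nodal ring, define $P(w,V)$ by Lemma \ref{transfer}.
\end{definition}

Everything below holds for all choices made in Definitions \ref{G} and \ref{complex}. By Theorem \ref{B}, they do not affect the isoclass of $P(w,V)$ in the locally finite case.

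\begin{example}
For the ring \eqref{ex} we have $H=\mathbb Z_{(p)}[\sqrt{-1}]$, $D=\mathbb F_{p^2}$, $E\simeq\mathbb M_2(\mathbb F_p)$ and $\mathbf P=\{p,p^2,\dots\}$. The word $\cdots(0_1)^*\,p_1^-\,p_0^+\,0_1\cdots$, continued by tails, is a symmetric string. It gives the complex $\Lambda\to\Lambda^2$ with matrix $(p,\ p\sqrt{-1})$. The word $\cdots p_0^+p_1^-p_0^+p_1^-\cdots$ is a symmetric band. It gives the complexes $\Lambda^n\to\Lambda^n$ with matrix in $p\,\mathrm{GL}_n(H)$.
\end{example}

\begin{remark}\label{compare}
For the algebras of Proposition \ref{gentle} we may take $\mathbf P$ to be the non-zero non-trivial paths. No node is fixed by $*$, so $R_w$ is $k$ or $k[z,z^{-1}]$. Words are the homotopy words of \cite{BT} with degrees attached. The complexes $P(C)$ and $P(C,\tilde V)$ of \cite{BT} are our $P(w,k)$ and $P(w,k\otimes_R\tilde V)$, for suitable bases.

It is $k\otimes_R\tilde V$, rather than $\tilde V$, which must be indecomposable, and \cite[Theorem 1.1(ii)]{BT} should be read in this way. For example, let $R=k[[x]]$ and let $z$ act on $R^2$ by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. This module is indecomposable, but the resulting complex is not.
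\end{remark}

\section{From complexes to flags.}\label{flags}

An \emph{elementary} complex is either $He_i$ in one degree $n$, or the map $He_j\to He_i$ given by some $p\in\mathbf P$ in degrees $n$ and $n+1$. Its terms are labelled by $0_{i,n}$ in the first case, and by $p_n^+$ and $p_{n+1}^-$ in the second. Let $\mathcal C$ be the category of minimal complexes $P$ of projective $\Lambda$-modules for which $HP$ is a direct sum of elementary complexes.

\begin{lemma}\label{smith}
Any complex of finitely generated projective $\Lambda$-modules is homotopy equivalent to a minimal one, and any such minimal complex lies in $\mathcal C$.
\end{lemma}

\begin{proof}
Choose summands $B^n\subseteq P^n$ lifting complements of the kernels of the differential of $P/JP$. Then $B^n\oplus dB^{n-1}$ is a summand of $P^n$. These summands form a contractible subcomplex, and the quotient is minimal. This proves the first claim.

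Consider a finite matrix with entries in the sets $e_jJe_i$. Choose a non-zero entry $x\in e_jJe_i$ with $HxH$ maximal, and let $y\in e_jJe_l$ lie in the same row. If $y\notin xH$ then $x\in yJ$ by (V1). Maximality gives $HyH=HxH\subseteq HyJ$. So $y\in(e_jHe_j)y(e_lJe_l)=y(e_lJe_l)$ by (V3), which forces $y=0$, a contradiction. Hence $x$ divides its row, and likewise its column. By induction, a radical map between finitely generated projective $H$-modules is a direct sum of maps $p\in\mathbf P$ and zero maps.

The maps $p$ are injective by (V2). So if $P$ is minimal, the kernel $K^n$ of $d$ on $HP^n$ has a complement $C^n$. Then $HP$ is the direct sum of the complexes $C^n\to K^{n+1}$, and the previous paragraph applies to each.
\end{proof}

For $P$ in $\mathcal C$, form the graded $E$-module $M(P)=eT\otimes_\Lambda P=e(HP/JP)$. A decomposition of $HP$ gives it a basis labelled by letters, and hence flags. Matching the two terms of each elementary summand gives semilinear bijections $M_{p_n^+}\to M_{p_{n+1}^-}$.

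\begin{proposition}\label{reduce}
The representation $M(P)$ is independent of the decomposition. The assignment $P\mapsto M(P)$ is a full and dense additive functor from $\mathcal C$ to representations, and its kernel consists of the radical maps. The representation $M(P)$ is finite if and only if each $P^n$ is finitely generated.
\end{proposition}

\begin{proof}
Let $C$ and $C'$ be elementary complexes, both with the term $He_i$ in degree $n$, labelled $a$ and $a'$. Let $\lambda\in e_iHe_i$. The condition for right multiplication by $\lambda$ to be a component of a chain map $C\to C'$ is as follows, where $\mu$ is the other component.
\[
\begin{array}{l|l}
(a,a')&\text{condition}\\\hline
(p^-,q^-)&p\lambda=\mu q\\
(p^+,q^+)&\lambda q=p\mu\\
(p^-,0),\ (p^-,q^+),\ (0,q^+)&\lambda=0\\
(0,0),\ (0,q^-),\ (p^+,0),\ (p^+,q^-)&\text{none}
\end{array}
\]
By (V3), if $\lambda$ is a unit then $a'\leq a$. If $a'<a$, then every $\lambda$ occurs in a chain map whose other components are radical, because $Hp\subsetneq Hq$ implies $Hp\subseteq Jq$, and $qH\subsetneq pH$ implies $qH\subseteq pJ$. If $a=a'=p^\pm$, then every $\lambda$ occurs, and $\mu$ corresponds to $\lambda$ under $\varphi_p$.

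Elementary complexes are finitely generated, so maps between their direct sums can be handled one component at a time. It follows that a graded $D$-linear map $M(P)\to M(P')$ comes from a chain map $HP\to HP'$ if and only if it preserves the flags and respects the bijections. Applied to the identity, this proves the first claim.

A chain map $HP\to HP'$ takes $P$ into $P'$ if and only if its reduction takes $P/JP$ into $P'/JP'$. By Lemma \ref{E}, this holds if and only if the induced map is $E$-linear. So the functor is well defined and full. Density is Definition \ref{complex}, and the remaining claims are clear.
\end{proof}

\section{Flags over quadratic extensions.}\label{quad}

\begin{assumption}
In \S\ref{quad}, \S\ref{refine} and \S\ref{lifting}, $(X,A,s)$ is an arbitrary bunch. In \S\ref{quad} we fix a pair $\{x,x^*\}$, and change the meaning of $D$ and $E$.

If $x=x^*$, let $D=D_x$, $E=E_x$ and $M=M_x$. If $x\neq x^*$, let $D=D_x\times D_{x^*}$ and $M=M_x\oplus M_{x^*}$, and let $E\simeq\mathbb M_2(D_x)$ be generated by $D$ and an element $t$ acting as $t_x+t_{x^*}$. In this second case we join the two flags into one, by putting the letters over $x$ before those over $x^*$.
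\end{assumption}

In both cases $D$ and $E$ are semisimple, $E=D\oplus Dt=D\oplus tD$, and $M$ is an $E$-module with a flag of $D$-submodules. Tensor products are over $D$.

\begin{lemma}\label{coind}
Let $Y$ be an $E$-module and $V$ a $D$-module. Each $D$-linear map $Y\to(E\otimes V)/V$ lifts to a unique $E$-linear map $Y\to E\otimes V$.
\end{lemma}

\begin{proof}
By adjunction it suffices to show that the $E$-linear map
\[
E\otimes V\to\Hom_D(E,(E\otimes V)/V),\qquad y\mapsto(u\mapsto uy+V),
\]
is bijective. An element of the target is freely determined by its values at $1$ and $t$. For $y=1\otimes v+t\otimes v'$ these are the classes of $t\otimes v'$ and $t\otimes v+t^2\otimes v'$. The claim follows, since $v\mapsto t\otimes v+V$ is bijective.
\end{proof}

\begin{definition}
A \emph{normal form} of $M$ is a decomposition $M=\bigoplus_{a,b}M_{ab}$ into $D$-submodules such that:
\begin{enumerate}
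\item $M_{\leq a}=\bigoplus_{c\leq a}\bigoplus_bM_{cb}$;
\item $Y_{aa}=M_{aa}$ is an $E$-submodule;
\item for $a<b$, the sum $Y_{ab}=M_{ab}\oplus M_{ba}$ is an $E$-submodule and the map $E\otimes M_{ab}\to Y_{ab}$ is bijective.
\end{enumerate}
\end{definition}

Here $M_{ab}=0$ unless $s(b)=s(a)^*$. For $a<b$, the element $t$ induces a semilinear bijection $\bar t:M_{ab}\to Y_{ab}/M_{ab}=M_{ba}$. If $x\neq x^*$, then $M_{ba}=tM_{ab}$. We identify $\gr_aM$ with $\bigoplus_bM_{ab}$.

\begin{lemma}\label{exist}
If $M$ has finite length then it has a normal form.
\end{lemma}

\begin{proof}
Let $a$ be least with $L=M_{\leq a}\neq0$. For $b\geq a$ let $L_b=\{v\in L\mid tv\in M_{\leq b}\}$, a $D$-submodule. Then $M_{aa}=L_a$ is an $E$-submodule. For $b>a$ choose a complement $M_{ab}$ of $\sum_{c<b}L_c$ in $L_b$, and put $Y_{ab}=M_{ab}+tM_{ab}$.

The map $M_{ab}\to\gr_bM$ induced by $t$ is injective. So an element $v+\sum_ctv_c$, with $v\in L$ and $v_c\in M_{ac}$, lies in $M_{\leq b}\setminus M_{<b}$ when $b$ is the largest index with $v_b\neq0$. Hence $Y_{ab}\simeq E\otimes M_{ab}$, the sum $Y=M_{aa}+\sum_bY_{ab}$ is direct, and
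\[
Y\cap M_{\leq b}=L+\sum_{a<c\leq b}Y_{ac}\qquad(b\geq a).
\]
Choosing complements $M_{ba}$ of $M_{ab}$ in $Y_{ab}$ gives a normal form of $Y$. By induction on length, it remains to find an $E$-linear retraction $M\to Y$ preserving the flag.

Fix $b>a$, and let $Y'$ be the sum of the summands of $Y$ other than $Y_{ab}$. The displayed formula gives $(M_{<b}+Y')\cap Y_{ab}=M_{ab}$. So the projection $Y_{ab}\to Y_{ab}/M_{ab}$ extends to a $D$-linear map on $M$ which kills $M_{<b}+Y'$. Lift it by Lemma \ref{coind} to an $E$-linear map $r_b:M\to Y_{ab}$. By uniqueness, $r_b$ is the identity on $Y_{ab}$ and zero on $Y'$. It preserves the flag, since $r_b(M_{<b})\subseteq L$ and $r_b(M)\subseteq M_{\leq b}$.

As $E$ is semisimple, there is also an $E$-linear retraction $r_a:M\to M_{aa}$ killing the other summands of $Y$. It preserves the flag because $a$ is least. The sum $r_a+\sum r_b$ is the required retraction.
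\end{proof}

\begin{lemma}\label{local}
Let $M$ and $N$ have normal forms. Call a family of $D$-linear maps $g_a:\gr_aM\to\gr_aN$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $g_a(M_{ab})\subseteq\bigoplus_{d\leq b}N_{ad}$ for all $a,b$; and
\item[(b)] the components $g_{ab}:M_{ab}\to N_{ab}$ are $E$-linear for $a=b$, and satisfy $g_{ba}\bar t=\bar tg_{ab}$ for $a<b$.
\end{enumerate}
If $f:M\to N$ is $E$-linear and preserves the flags, then $\gr f$ is admissible. If $M$ and $N$ have finite length, then every admissible family arises in this way.
\end{lemma}

\begin{proof}
Write $Y'_{ab}$ for the summands of $N$. Let $v\in M_{ab}$ and $d>b$. We show that the component $u$ of $f(v)$ in $N_{ad}$ is zero.

Suppose $a\leq b$. As $f(v)\in N_{\leq a}$, its component in $Y'_{ad}$ is $u$. So the component of $tf(v)$ in $N_{da}$ is $\bar tu$. But $tf(v)=f(tv)\in N_{\leq b}$, so $u=0$.

Suppose $a>b$. Then $v\in EM_{ba}\subseteq EM_{\leq b}$. So $f(v)\in EN_{\leq b}$, which lies in the sum of the $N_{cc'}$ with $\min(c,c')\leq b$. Again $u=0$. This proves (a).

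For $a\leq b$, the component $Y_{ab}\to Y'_{ab}$ of $f$ is $E$-linear and takes $M_{ab}$ into $N_{ab}$. This proves (b).

For the converse, the diagonal part of $g$ is induced by the sum of the maps $g_{aa}$ and $E\otimes g_{ab}$ ($a<b$). By additivity it remains to realise a single component $h:M_{ab}\to N_{ad}$ with $d<b$. We define $f$ on the $E$-summand containing $M_{ab}$, and extend it by zero.

If $a<b$, let $f$ be the $E$-linear extension of $h$ to $Y_{ab}$. Then $f(M_{ba})\subseteq EN_{ad}\subseteq N_{<b}$, so $f$ preserves the flags and $\gr f=h$.

If $a\geq b$, then $d<a$ and $N_{ad}=(E\otimes N_{da})/N_{da}$. Extend $h$ by zero on $M_{ba}$ if $b<a$, and lift it by Lemma \ref{coind} to $f:Y_{ba}\to Y'_{da}$. Then $f(M_{ab})\subseteq N_{\leq a}$, and $f$ induces $h$ there. If $b<a$, then $f(M_{ba})\subseteq N_{da}\subseteq N_{<b}$. Again $f$ preserves the flags and $\gr f=h$.
\end{proof}

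\section{Refining representations.}\label{refine}

\begin{definition}
The \emph{derived bunch} of $(X,A,s)$ has node set $A$ and letter set
\[
A'=\{(a,b)\in A\times A\mid s(b)=s(a)^*\}.
\]
The letter $(a,b)$ lies over $a$, and each fibre is ordered by $b$. Put $(a,b)^*=(b,a)$. With $x=s(a)$, put $E_{(a,a)}=E_x$. For $a\neq b$ put $\varphi_{(a,b)}=\varphi_x$, except that $\varphi_{(a,b)}=\varphi_x^{-1}$ when $x=x^*$ and $a>b$.
\end{definition}

Suppose a representation $M$ has a normal form at each pair $\{x,x^*\}$. The decompositions $M_a=\bigoplus_bM_{ab}$ give flags in the $A$-module $(M_a)$. The maps $\bar t^{\pm1}$ and the $E_x$-modules $M_{aa}$ make the subquotients $M_{(a,b)}=M_{ab}$ an $A'$-module. This is the \emph{derived representation}. By Lemma \ref{local} it is functorial, and, taking $f$ to be the identity, independent of the normal forms.

\begin{notation}
Iterating gives sets $X_0=X$, $X_1=A$, $X_2=A',\dots$ with pairings, and maps $s:X_{k+1}\to X_k$ with ordered fibres. Let $\rho_k$ be $\rho_0$ or $\rho_1$ according to the parity of $k$. For a word $w$ define $w_k\in X_k$ by
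\[
w_{k+2}=(w_{k+1},(\rho_kw)_{k+1}).
\]
\end{notation}

Two paths of length $k+1$ overlapping in a path of length $k$ determine a path of length $k+2$. By induction, $X_k$ is therefore the set of paths of length $k$, the involution is reversal, and $w_k$ records the first $k$ terms of \eqref{seq}. The fibres of $s$ are ordered by the last term recorded. So $\Omega=\varprojlim X_k$ with the lexicographic order, and $(\rho_kw)_k=w_k^*$. For large $k$, the data attached to $w_k$ by the pairing on $X_k$ are those attached to $w$ by the pairing $\rho_k$ of Definition \ref{worddef}.

\begin{definition}
Let $M$ be a finite representation. By Lemma \ref{exist} it can be derived indefinitely. This gives an $X_k$-module $(M_x)_{x\in X_k}$ for each $k$, with $M_y=\gr_yM_{s(y)}$. For a word $w$, the dimension of $M_{w_k}$ is non-increasing. So $M_{w_k}=M_{w_{k+1}}$ for large $k$, and we call this space $F(M)_w$.

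If $w\neq\rho_kw$, then for large $k$ the map $t_{w_{k+2}}$ is induced by $t_{w_k}$. If $w=\rho_kw$, then for large $k$ the $E_w$-modules $M_{w_k}$ and $M_{w_{k+2}}$ coincide. Thus $F(M)$ is a local system, and $F$ is an additive functor.
\end{definition}

\begin{lemma}\label{reflect}
The local system $F(M)$ is locally finite, and $F$ reflects isomorphisms.
\end{lemma}

\begin{proof}
Fix $x\in X_k$. The number of $y\in X_l$ over $x$ with $M_y\neq0$ is non-decreasing in $l$ and at most $\dim M_x$, so it is eventually constant. Hence $M_x$ has a finite functorial filtration whose factors are the $F(M)_w$ with $w_k=x$. If $F(f)$ is invertible, it follows that all $f_x$ and $f_a$ are bijective. So $f$ is an isomorphism.
\end{proof}

\begin{lemma}\label{eval}
Let $V$ and $V'$ be local systems.
\begin{enumerate}
\item If $V$ is locally finite, then $G(V)$ is finite and $FG(V)\simeq V$.
\item The components $V_w\to V'_{w'}$ of a morphism $G(V)\to G(V')$ vanish for $w'>w$. Those with $w'=w$ form a morphism of local systems.
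\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X_k$ put $M_x=\bigoplus_{w_k=x}V_w$. The structures chosen in Definition \ref{G} make this family an $X_k$-module, for every $k$. We claim that the spaces $M_{ab}=\bigoplus_{w_{k+2}=(a,b)}V_w$ give a normal form at $\{x,x^*\}$.

This is clear if $x\neq x^*$. Let $x=x^*$. If $w_{k+2}=(a,b)$ with $a<b$, then $w<\rho_kw$, so $V_w\oplus V_{\rho_kw}=E_x\otimes V_w$, and $\bar t$ restricts to $t_w$. The words with $w_{k+2}=(a,a)$ are permuted by $\rho_k$, so $M_{aa}$ is an $E_x$-submodule. The claim follows, and the induced $X_{k+2}$-module is the one just defined.

So $G(V)$ can be derived indefinitely, with these spaces $M_x$. This gives (i). By Lemma \ref{local}, a morphism induces a flag-preserving $X_k$-module map at every level $k$. For the first claim in (ii), look at the last level at which $w$ and $w'$ agree. For the second, suppose $w\neq\rho_kw$ and take $k$ so large that $w_k\neq w_k^*$; then $t_{w_k}$ is the direct sum of the maps $t_{w'}$ with $w'_k=w_k$. If $w=\rho_kw$, then $V_w$ is an $E_w$-summand of $M_{w_k}$, complemented by the other $V_{w'}$. In both cases the diagonal components respect the structure.
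\end{proof}

\section{Lifting morphisms.}\label{lifting}

\begin{theorem}\label{full}
For any bunch, the functor $F$ from finite representations to locally finite local systems is full, dense and reflects isomorphisms.
\end{theorem}

Only fullness remains. By passing to a direct sum, it is enough to lift an endomorphism $g$ of $F(M)$. Lemma \ref{local} lifts maps from level $k+1$ to level $k$, but there need not be a level from which to start, since two words can agree along a whole ray. We arrange a different induction.

\begin{notation}
Call $x\in X_k$ \emph{active} if $M_x\neq0$. Its \emph{children} are the active $y$ with $s(y)=x$. Let $m(x)$ be the number of words $w$ with $w_k=x$ and $F(M)_w\neq0$. Then $m(x)=m(x^*)$, and $m(x)$ is the sum of $m(y)$ over the children $y$.

Define $\ell(x)\in\mathbb N\cup\{\infty\}$ for active $x$ as follows. If $x$ has several children, $\ell(x)=0$. If it has only one child $y$, then $\ell(x)=1+\ell(y^*)$. The value is $\infty$ if this recursion never stops.
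\end{notation}

\begin{lemma}\label{only}
Suppose $y$ is the only child of $x$, so that $M_y=M_x$.
\begin{enumerate}
\item The children of $y$ are the $(y,z)$ with $z$ a child of $x^*$, and $(z,y)$ is the only child of $z$.
\item If $x\neq x^*$, then $t_{x^*}:M_{x^*}\to M_y$ identifies the two flags, and induces $t_{(z,y)}:M_z=M_{(z,y)}\to M_{(y,z)}$.
\item We have $\ell(y)=\ell(x^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from a normal form. For (iii) we show by induction on $n$, for all such $x$ and $y$, that $\ell(y)\geq n$ if and only if $\ell(x^*)\geq n$. By (i), $y$ has a single child if and only if $x^*$ has a single child $z$. In that case $\ell(y)=1+\ell((z,y))$ and $\ell(x^*)=1+\ell(z^*)$. The inductive hypothesis applies to $z$ and its only child $(z,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
We construct a linear endomorphism $f_x$ of $M_x$ for every active $x$, at every level, such that:
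\begin{enumerate}
\item[(C1)] $f_x$ and $f_{x^*}$ respect the module structure at $\{x,x^*\}$;
\item[(C2)] $f_x$ preserves the flag in $M_x$, and induces $f_y$ for each child $y$;
\item[(C3)] $f_x=g_w$ if $m(x)=1$, where $w$ is the word with $M_x=F(M)_w$.
\end{enumerate}
The $f_x$ with $x\in X_0$ then form an endomorphism $f$ of $M$. Moreover $F(f)=g$, since $m(w_k)=1$ for large $k$ whenever $F(M)_w\neq0$.

Define the \emph{weight} of $x$ to be the pair $(m(x),h(x))$, where $h(x)$ is the sum of those of $\ell(x)$ and $\ell(x^*)$ which are finite. Weights are ordered lexicographically, and $x$ and $x^*$ have the same weight. If $y$ is the only child of $x$, then by Lemma \ref{only}(iii)
\[
(\ell(y),\ell(y^*))=(\ell(x^*),\ell(x)-1).
\]
So if $\ell(x)$ is finite, all children of $x$ have smaller weight. If $\ell(x)=\infty$, its only child has the same weight. Also $\ell(x)=\ell(x^*)=\infty$ if and only if $m(x)=1$. We proceed by induction on the weight, in three cases.

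\emph{Case 1: both values are infinite.} Define $f_x$ by (C3). Then (C2) is clear. If $x=x^*\in X_k$, then $w=\rho_kw$ by uniqueness of $w$. So, whether or not $x=x^*$, the module structure at $\{x,x^*\}$ is that of $F(M)$ at $\{w,\rho_kw\}$. This gives (C1).

\emph{Case 2: both values are finite.} The children $a$ of $x$ and $x^*$ have smaller weight, and so do their children. Conditions (C2) at each $a$ and (C1) at each $(a,b)$ say that the family $(f_a)$ is admissible. Lemma \ref{local} provides $f_x$ and $f_{x^*}$.

\emph{Case 3: $\ell(x)=\infty$ and $\ell(x^*)$ is finite.} Then $x\neq x^*$. Let $y$ be the only child of $x$, and put $x^+=y^*$. This is a node of the same kind and weight. The map $x\mapsto x^+$ is injective and raises the level by one. So the nodes of this kind and of a given weight are partitioned into sequences $x,x^+,x^{++},\dots$.

Let $x$ be the first term of a sequence. The children $z$ of $x^*$ have smaller weight. Choose any $f_{x^*}$ which preserves the flag and induces the maps $f_z$. Then put
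\[
f_x=t_{x^*}f_{x^*}t_x,\qquad f_y=f_x,\qquad f_{x^+}=t_yf_yt_{y^*},
\]
and continue in the same way along the sequence. Condition (C1) holds throughout, and (C2) holds at $x,x^+,\dots$.

It remains to see that (C2) passes from $x^*$ to $(x^+)^*=y$, and so on along the sequence. By Lemma \ref{only}(ii), $f_y$ preserves the flag and induces $t_{(z,y)}f_zt_{(y,z)}$ on $M_{(y,z)}$. This map is $f_{(y,z)}$, by (C2) at $z$ and (C1) at $(z,y)$, both of which have smaller weight.
\end{proof}

\section{Proofs of the main theorems.}\label{proofs}

Let $\Lambda$ be quasi-nodal. By Lemma \ref{transfer}, the category $\mathcal C$ and the functor $P\mapsto M(P)$ are defined over $\Lambda$, and Lemma \ref{smith} and Proposition \ref{reduce} remain true. By construction $M(P(w,V))\simeq G(V)$.

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{smith} we may restrict to minimal complexes. The functor $M(-)$ kills null-homotopic maps. It is full and dense onto finite representations by Proposition \ref{reduce}. It reflects isomorphisms, since a map of finitely generated projectives which is invertible modulo the radical is invertible. Compose it with $F$, and apply Theorem \ref{full} and Lemma \ref{eval}(i). The last statement follows because a full functor which reflects isomorphisms also reflects isoclasses.
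\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i) Let $P$ lie in $\Kp$. Finite-dimensional $R_w$-modules have finite length, so the image of $P$ in $\mathcal L$ is a direct sum $V=\bigoplus V_\alpha$ of indecomposable $R_{w_\alpha}$-modules. The complex $\bigoplus P(w_\alpha,V_\alpha)$ has representation $G(V)$. So it has finitely generated terms and image $V$, and it is isomorphic to $P$ by Theorem \ref{B}. The map from the endomorphism ring of $P(w_\alpha,V_\alpha)$ to the local ring $\End(V_\alpha)$ reflects units. Hence the former ring is local.

(ii) The complex $P=P(w,V)$ is non-zero in $\KP$, since $M(P)\neq0$. Let $\varepsilon$ be a chain endomorphism with $\varepsilon^2$ homotopic to $\varepsilon$. Then $M(\varepsilon)$ is an idempotent endomorphism of $G(V)$. By Lemma \ref{eval}(ii) it is triangular, and its diagonal is an idempotent of $\End(V)$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we may assume that this diagonal is zero. A non-zero vector has a largest word in its support, so it cannot be fixed by $M(\varepsilon)$. Thus $M(\varepsilon)=0$, and $\varepsilon$ is radical.

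We show that $\varepsilon$ is null-homotopic. By Lemma \ref{transfer} we may assume $\Lambda$ is nodal. Extend $\varepsilon$ to $Q=HP$, and let $C$ be an elementary summand of $Q$. Then $\varepsilon(C)$ lies in a finite sum $Q_0$ of the elementary summands. Let $\iota$ and $\pi$ be the inclusion and projection for $Q_0$, and put $u=\pi\varepsilon|_C$. The map
\[
(1-\pi\varepsilon\iota)u=\pi(\varepsilon-\varepsilon^2)|_C
\]
is null-homotopic, and $1-\pi\varepsilon\iota$ is invertible by Nakayama's lemma. So $\varepsilon|_C=\iota u$ is null-homotopic. As $C$ was arbitrary, $\varepsilon=dh+hd$ on $Q$ for some $H$-linear $h$.

Now $\varepsilon^2=d(\varepsilon h)+(\varepsilon h)d$, and $\varepsilon h$ has image in $JQ\subseteq P$. So $\varepsilon h$ restricts to a homotopy on $P$. Hence $\varepsilon^2$, and therefore $\varepsilon$, is null-homotopic over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
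By Theorem \ref{A}(i), every indecomposable object of $\Kp$ is some $P(w,V)$. Suppose $P\simeq\bigoplus P(w_\alpha,V_\alpha)$. The sum is minimal, with representation $G(\bigoplus V_\alpha)$, and this is isomorphic to the finite representation attached to $P$. By Lemma \ref{eval}(i), the image of $P$ in $\mathcal L$ is $\bigoplus V_\alpha$. Now apply the Krull--Remak--Schmidt theorem to the finite-length modules over each $R_w$, followed by Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $D\subseteq E$ be as in Lemma \ref{E}. Its first two claims still hold, as $T$ is finite-dimensional. Nothing else about $E$ was used in Definition \ref{complex} or \S\ref{flags}. So minimal complexes of finitely generated projectives, modulo radical maps, are equivalent to degreewise finite graded $E$-modules with flags and bijections $M_{p_n^+}\to M_{p_{n+1}^-}$.

Fix $r\geq1$. Let $\mathcal F_r$ be the category of finite-dimensional $E$-modules $W$ with chains of subspaces $L_{i1}\subseteq\dots\subseteq L_{ir}\subseteq e_iW$ for $i\in I$. Since $He_i$ has infinite length, we can choose $r$ letters $p_0^-$ over each node $(i,0)$. Put $W$ in degree $0$, using these letters and $0_{i,0}$ for the flags.

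Let $K$ be the direct sum of the spaces $L_{il}/L_{i,l-1}$, where $L_{i0}=0$, each transported to the corresponding letter $p_{-1}^+$. Put $\Hom_D(E,K)$ in degree $-1$. Give it the flags pulled back from $K$ along evaluation at $1$, with the kernel placed at the letters $0_{j,-1}$. This defines an additive functor on $\mathcal F_r$. Restriction to degree $0$ recovers the original object, so non-isomorphism is preserved.

An idempotent endomorphism which vanishes in degree $0$ is nilpotent on $K$, and hence zero there. Its image in degree $-1$ is then an $E$-submodule killed by evaluation at $1$, and so is zero. Thus indecomposability is preserved too.

If the inclusions in the chains are replaced by arbitrary linear maps, we obtain the modules over a hereditary $k$-algebra $\Gamma_r$. The only additional indecomposables are the finitely many with $W=0$. The valued graph of $\Gamma_r$ has a vertex for each simple $E$-module $U$, and an arm of $r$ vertices for each $i$. The top of this arm is joined to $U$ when $e_iU\neq0$, and the product of the two valuations on that edge is $\dim_{D_i}e_iU\cdot\dim_{\End(U)}e_iU$.

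Suppose no $\Gamma_r$ is wild, that is, all components of these graphs are Dynkin or Euclidean \cite{DR}. Each component is a proper subgraph of one for $r+1$, so it is Dynkin. For large $r$ it has type $A$, $B$, $C$ or $D$. Hence it is one of:
\begin{itemize}
\item one arm joined to one vertex $U$, with product at most $2$;
\item one arm joined to two vertices $U$, with both products $1$;
\item two arms joined to one vertex $U$, with both products $1$.
\end{itemize}
The multiplicity of $U$ in $Ee_i$ is $\dim_{\End(U)}e_iU$. So in each case $Ee_i$ has length at most $2$ as a left $D$-module. By the duality in the proof of Lemma \ref{E}, this is the length of $e_iT\otimes_ST$ over $T$. By Remark \ref{usual} the pair is nodal, a contradiction. So some $\Gamma_r$ is wild, and we take $\Gamma=\Gamma_r$.
\end{proof}

\end{document}
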